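\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{pro}[Def]{Problem}
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Equality in the Bounds of Bell--Rowlinson, Neumaier and Musin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a graph with an eigenvalue $\mu\notin\{0,-1\}$ whose eigenspace has codimension $d\geq3$. By a theorem of Bell and Rowlinson, $\Gamma$ has at most $d(d+1)/2$ vertices. We show that exactly two graphs attain this bound, one on $6$ vertices and one on $36$ vertices. The proof rests on a structure theorem for two-distance sets in quadratic spaces of arbitrary signature. The same theorem determines the strongly regular graphs that attain Neumaier's form of the absolute bound, and the largest spherical two-distance sets. In particular, if $d\geq9$ and neither $d+2$ nor $d+3$ is an odd square, then the edge midpoints of a regular simplex form the unique largest spherical two-distance set in $\R^d$.

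\bigskip\noindent
{\bf Keywords:} Eigenvalue multiplicity, Absolute bound, Strongly regular graph, Two-distance set, Tight design

\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 05C50, 05E30, 52C35
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a graph on $N$ vertices, and let $\mu\notin\{0,-1\}$ be an eigenvalue of $\Gamma$ with multiplicity $N-d$, where $d\geq3$. Bell and Rowlinson \cite{BR} proved that
\begin{equation}\label{bound}
 N\leq \frac{d(d+1)}2 .
\end{equation}
A graph on $36$ vertices with $\mu=-2$ attains this bound. They also lowered the bound by one when $\Gamma$ is regular and $\mu$ is not its valency.

The inequality \eqref{bound} occurs in two other settings. Neumaier \cite{Neu} proved it for a primitive strongly regular graph on $N$ vertices with a nontrivial primitive idempotent $E_1$ of rank $d$ and Krein parameter $q^1_{11}\neq0$. Musin \cite{Mus} proved it for a \emph{spherical two-distance set}, that is, a set of $N$ unit vectors in $\R^d$ with two inner products $\alpha>\beta$, provided that $\alpha+\beta\geq0$. Glazyrin and Yu \cite{GY} removed this proviso when $d\geq7$ and $d+3$ is not an odd square. In these dimensions the edge midpoints of a regular simplex therefore form a largest spherical two-distance set. Other sets of the same size exist for $d=7,8,23$. Recently Bu et al.\ \cite{Bu} proved uniqueness of the midpoint set for the distance ratio $1:\sqrt2$, and deduced its uniqueness for $9\leq d\leq21$. As far as we know, the case of equality has been open in general for all three bounds.

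Here we settle the three cases together. Our plan has a parallel in the work of Xia, Lee, and Koolen \cite{XLK} on antipodal tight graphs. They force an eigenvalue of large multiplicity on an auxiliary graph, control the few remaining eigenvalues by traces, and obtain strong regularity in the extremal case. Our auxiliary object is the entrywise square of a Gram matrix. Removing its forced eigenvalue leaves a quartic form of small rank. The new step is to show that this form is a sum of $d+2$ fourth powers, from which we recover a combinatorial $4$-design. The trace argument itself deals with the remaining cases, in Lemmas \ref{small} and \ref{neg}.

Section \ref{prelim} fixes notation and lists the results that we quote. Section \ref{structure} contains the structure theorem; see Theorem \ref{main}. In Section \ref{graphs} we show that just two graphs attain the Bell--Rowlinson bound, and we find the graphs attaining Neumaier's bound; see Theorems \ref{thmBR} and \ref{thmSRG}. In Section \ref{sphere} we describe the largest spherical two-distance sets in every dimension covered by the theorem of Glazyrin and Yu; see Theorem \ref{thmS}. We close with an open problem.

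\section{Preliminaries}\label{prelim}
Let $\Gamma$ be a finite simple graph with vertex set $X$ and adjacency matrix $A$. Put $N=|X|$ and $S=2A-J+I$, where $J$ is the all-ones matrix. The entrywise product of matrices is written $\circ$. \emph{Switching} with respect to a subset of $X$ interchanges edges and non-edges between that subset and its complement. It conjugates $S$ by a diagonal matrix of signs.

The vertices of the triangular graph $T(n)$ are the pairs from an $n$-set, adjacent when they meet. Let $T^*(n)$ be obtained from $T(n)$ by switching with respect to the pairs through one point. The vertices of the \emph{Witt graph} are the $253$ blocks of the $4$-$(23,7,1)$ design. Two blocks meet in one or three points, and are adjacent in the latter case.

\begin{lem}[cf.\ \cite{Ito,EIN,Bre}]\label{tight4}
Let $4\leq r\leq n/2$. The only $4$-design with $n$ points and $\binom n2$ blocks of size $r$ is the $4$-$(23,7,1)$ design.
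\end{lem}

\begin{lem}[cf.\ \cite{Sei}]\label{ten}
If $N=10$ and $S^2=9I$, then $\Gamma$ is switching equivalent to $T(5)$.
\end{lem}

\begin{lem}\label{known}
The following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item {\rm\cite{DGS}} A spherical two-distance set in $\R^d$ has at most $d(d+3)/2$ points.
\item {\rm\cite{LRS}} If a two-distance set in $\R^d$ has more than $2d+3$ points, then its squared distances have ratio $(q-1)/q$ for an integer $q\geq2$.
\item {\rm\cite{LS}} There are at most $\max\{28,2(n-1)\}$ equiangular lines in $\R^n$ with angle $\arccos\frac13$.
\end{enumerate}
\end{lem}

For real numbers $a\neq\pm1$ and $\kappa$, put
\[
 b=a^2-1,\qquad G=aI+S,\qquad H=G+\kappa J .
\]
Comparing entries, we find
\begin{equation}\label{square}
 G\circ G=bI+J,\qquad H\circ H=bI+2\kappa H+(1-\kappa^2)J .
\end{equation}
Thus, if $H$ has rank $d$, then $b$ is an eigenvalue of $H\circ H$ with multiplicity at least $N-d-1$.

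\begin{Def}
The triple $(\Gamma,a,\kappa)$ is \emph{extremal of rank $d$} if $\kappa\neq0$, $H$ has rank $d$, $N=d(d+1)/2$, and $H\circ H$ is nonsingular. It is \emph{special} if moreover $a^2=d+3$ and $a\kappa\in\{-1,-3\}$.
\end{Def}

Both properties are preserved on passing to the \emph{complementary triple} $(\overline\Gamma,-a,-\kappa)$, which replaces $H$ by $-H$.

A nondegenerate symmetric bilinear form on a real vector space induces one on its symmetric square, by
\begin{equation}\label{symform}
 \ip{uv}{wz}=\tfrac12\bigl(\ip uw\ip vz+\ip uz\ip vw\bigr).
\end{equation}
If $H$ has rank $d$, then it is the Gram matrix of vectors $\hat x$ $(x\in X)$ spanning a $d$-dimensional space $U$ with a nondegenerate form, possibly indefinite. The squares $\hat x^2$ have Gram matrix $H\circ H$. So for $\kappa\neq0$ the triple is extremal if and only if these squares form a basis of $\Sym^2U$.

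\section{A structure theorem for extremal triples}\label{structure}
Throughout this section, $(\Gamma,a,\kappa)$ is extremal of rank $d\geq4$ and not special. Put $n=d+1$, so that $N=\binom n2$. Form the orthogonal sum $V=U\oplus\R e$ with $\ip ee=-1/\kappa$, and put $u_x=\hat x-\kappa e$. Then
\[
 \ip{u_x}{u_y}=G_{xy},\qquad \ip e{u_x}=1 .
\]
For $u,v\in V$ we write $v(x)=\ip v{u_x}$ and $F(u,v)=\sum_xu(x)v(x)$, and $v^*$ denotes the linear form $\ip v\cdot$.

Let $\cA=\bigoplus_i\cA_i$ be the quotient of the symmetric algebra of $V$ by the ideal generated by all $u_x^2-u_y^2$. Let $\iota\in\cA_2$ be the common image of the $u_x^2$. The dual of $\cA_2$ is the space $W$ of quadratic forms on $V$ that are constant on the vectors $u_x$. We identify quadratic forms with symmetric bilinear forms. The forms $\ip\cdot\cdot$, $F$ and $(e^*)^2$ lie in $W$, with constant values $a$, $N+b$ and $1$.

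\begin{lem}\label{basic}
The following {\rm(i)}--{\rm(iv)} hold.
\begin{enumerate}[\normalfont(i)]
\item $\cA_2=eV\oplus\R\iota$, and $\dim\cA_2=n+1$.
\item Let $\tau$ be the functional on $\cA_2$ with kernel $eV$ and $\tau(\iota)=1$. Then $\ip uv=(a+\kappa)\tau(uv)$ for $u,v\in U$. In particular $a+\kappa\ne0$, and $\tau(uv)$ is a nondegenerate form on $V/\R e$.
\item $\cA_3=e\cA_2$ and $\cA_4=e^2\cA_2$.
\item The vectors $u_x$ span $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The $u_x^2$ map to the basis $\{\hat x^2\}$ of $\Sym^2V/eV=\Sym^2U$. Hence they form a basis of a complement of $eV$ in $\Sym^2V$.

(ii) Both sides take the value $a+\kappa$ on every $\hat x^2$.

(iii) Given $v\in V$, use (ii) to choose $u,w$ with $\tau(uv)=0$ and $\tau(uw)=1$. Then $uv\in eV$ and $uw\in\iota+eV$, so $(uw)v=(uv)w$ gives $\iota v\in e\cA_2$. By (i) we get $\cA_3=e\cA_2$, and then $\cA_4=V\cA_3=e^2\cA_2$.

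(iv) The quadratic forms vanishing on all $u_x$ form a space of dimension $\binom{n+1}2-N=n$. If a nonzero linear form vanished on all $u_x$, this space would consist of its multiples by linear forms, which have rank at most $2$. But it contains $\ip\cdot\cdot-a(e^*)^2$, of rank at least $n-1$.
\end{proof}

We now remove the eigenvalue $b$. Define a functional $\Theta$ on $\Sym^4V$ by
\begin{equation}\label{theta}
 \Theta(uvwz)=\frac{\ip uv\ip wz+\ip uw\ip vz+\ip uz\ip vw}2-\frac1b\sum_{y\in X}u(y)v(y)w(y)z(y).
\end{equation}
By \eqref{square},
\begin{equation}\label{thetaiota}
 \Theta(u_x^2wz)=\tfrac a2\ip wz-\tfrac1bF(w,z).
\end{equation}
This does not depend on $x$, so $\Theta$ is a functional on $\cA_4$. We give $\cA_2$ the symmetric bilinear form $\Theta(YZ)$. Let $g\in\Sym^2V$ be defined by $\ip g{uv}=\ip uv$, and note that $\ip gg=n$.

\begin{lem}\label{radical}
If $a^2\neq d+3$, then the form on $\cA_2$ is nondegenerate. If $a^2=d+3$, then its radical is spanned by $g-a\iota$, and neither $\tau$ nor $(e^*)^2$ vanishes on this element.
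\end{lem}
\begin{proof}
For $Y\in\Sym^2V$ put $Y(x)=\ip Y{u_x^2}$. By \eqref{theta}, the image of $Y$ lies in the radical if and only if
\begin{equation}\label{rad}
 Y+\tfrac12\ip gY g=\tfrac1b\sum_xY(x)u_x^2
\end{equation}
in $\Sym^2V$. Pairing \eqref{rad} with $u_y^2$ and with $g$ gives
\[
 \tfrac a2\ip gY=\tfrac1b\sum_xY(x),\qquad \tfrac{n+2}2\ip gY=\tfrac ab\sum_xY(x).
\]
If $\ip gY=0$, then $\sum_xY(x)=0$, and \eqref{rad} shows that $Y=0$ in $\cA_2$. If $\ip gY\neq0$, then $a^2=n+2=d+3$. So the radical has dimension at most one, and is zero unless $a^2=d+3$.

Let $a^2=d+3$. We have $\Theta(gwz)=\frac{n+2}2\ip wz-\frac abF(w,z)$, so $g-a\iota$ lies in the radical by \eqref{thetaiota}. The values of $\tau$ and $(e^*)^2$ on it are
\[
 \frac d{a+\kappa}-a=-\frac{3+a\kappa}{a+\kappa},\qquad \ip ee-a=-\frac{1+a\kappa}\kappa .
\]
Both are nonzero, since the triple is not special.
\end{proof}

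Let $\mathcal B$ be the quotient of $\cA_2$ by the radical. The next proof adapts two ideas from the theory of submanifolds: Cartan's treatment of exteriorly orthogonal quadratic forms \cite{Car}, and Thomas's derivation of the Codazzi equations from the Gauss equations \cite{Tho}.

\begin{lem}\label{commute}
There are mutually commuting operators $P_v$ $(v\in V)$ on $\mathcal B$, linear in $v$, such that $P_e$ is the identity and $P_v(eu)=uv$ for all $u,v\in V$.
\end{lem}
\begin{proof}
First let $a^2=d+3$. By Lemma \ref{radical}, $u\mapsto eu$ is a bijection $V\to\mathcal B$, so $P_v(eu)=uv$ defines $P_v$. We have $\Theta(P_v(Y)ez)=\Theta(Yvz)$ for all $Y\in\mathcal B$. Hence $\Theta(P_vP_w(eu)\,ez)=\Theta(uvwz)$, which is symmetric in $v,w$. The operators commute because the form on $\mathcal B$ is nondegenerate.

Now let $a^2\neq d+3$, so that $\mathcal B=\cA_2$. There is $\xi\in\cA_2$ with $\Theta(\xi Y)=\tau(Y)$ for all $Y\in\cA_2$, and $\xi$ spans the orthogonal complement of $eV$. By Lemma \ref{basic}(iii) there is a linear map $M:V\to\cA_2$ with $eM(v)=\iota v$ and $M(e)=\iota$. Define
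\[
 P_v(eu)=uv,\qquad P_v(\iota)=M(v).
\]
Then $P_e$ is the identity, and $eP_v(Y)=vY$ for all $Y\in\cA_2$.

Put $C_{v,w}=P_vP_w-P_wP_v$. The element $C_{v,w}(eu)=P_v(uw)-P_w(uv)$ is annihilated by $e$, so it is orthogonal to $eV$. Therefore
\[
 C_{v,w}(eu)=h(u,v,w)\,\xi
\]
for a trilinear form $h$ that is alternating in $v,w$. It vanishes when one of its arguments is $e$, so we regard it as a form on $V/\R e$. Applying the Jacobi identity for $P_v,P_w,P_z$ to $eu$, we get
\begin{equation}\label{jacobi}
 \sum h(u,v,w)P_z(\xi)=\sum C_{v,w}(uz),
\end{equation}
where both sums run over the cyclic permutations of $(v,w,z)$.

Suppose that $\tau(uv)=\tau(uw)=\tau(uz)=0$. Then $uv,uw,uz\in eV$, so the right side of \eqref{jacobi} is a multiple of $\xi$. Multiply by $ez'$, where $z'\in V$, and apply $\Theta$. Since $\Theta(P_z(\xi)ez')=\tau(zz')$ and $\Theta(\xi ez')=0$, Lemma \ref{basic}(ii) gives
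\[
 h(u,v,w)z+h(u,w,z)v+h(u,z,v)w\in\R e .
\]
The subspace of $V/\R e$ that is $\tau$-orthogonal to $u$ has dimension at least $d-1\geq3$. So we may take $z$ outside the span of $v,w,e$, and conclude that
\begin{equation}\label{hzero}
 h(u,v,w)=0\quad\text{whenever}\quad\tau(uv)=\tau(uw)=0 .
\end{equation}

Choose a $\tau$-orthogonal basis $f_1,\dots,f_d$ of $V/\R e$ with $\tau(f_i^2)=\epsilon_i=\pm1$. By \eqref{hzero}, $h(f_i,f_j,f_k)=0$ if $i\notin\{j,k\}$. For distinct $i,j,k$, apply \eqref{hzero} to $(f_i+f_j,\,f_k,\,\epsilon_if_i-\epsilon_jf_j)$. This shows that $\epsilon_ih(f_i,f_k,f_i)$ is the same for all $i\neq k$. Call it $\eta(f_k)$, and extend $\eta$ to a linear form on $V$ with $\eta(e)=0$. Then
\[
 h(u,v,w)=\tau(uw)\eta(v)-\tau(uv)\eta(w).
\]
Replace $M(v)$ by $M(v)-\eta(v)\xi$. This keeps $P_e$ and $P_v(eu)$, and it changes $P_v(uw)$ by $-\tau(uw)\eta(v)\xi$. So the new commutators $C_{v,w}$ vanish on $eV$. For the new operators, the Jacobi identity applied to $eu$ reads $\sum\tau(uz)C_{v,w}(\iota)=0$. Given $v,w$, choose $u,z$ with $\tau(uv)=\tau(uw)=0$ and $\tau(uz)=1$. We obtain $C_{v,w}(\iota)=0$, and so $C_{v,w}=0$.
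\end{proof}

\begin{lem}\label{signs}
There are $\ell_0,\dots,\ell_n\in V$ for which the following {\rm(i)}--{\rm(iii)} hold.
\begin{enumerate}[\normalfont(i)]
\item $\ell_i(x)=\pm1$ for all $i$ and all $x\in X$.
\item The forms $(\ell_i^*)^2$ are a basis of $W$.
\item $\Theta=\sum_is_i(\ell_i^*)^4$ for some real numbers $s_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal R$ be the commutative complex algebra generated by the $P_v$. Since $P_uP_v(e^2)=uv$, the vector $e^2$ is cyclic. Hence $R\mapsto R(e^2)$ is a linear bijection $\mathcal R\to\mathcal B\otimes\mathbb C$. In particular, $P_{u_x}^2$ does not depend on $x$.

Write $\mathcal R$ as a product of local algebras, and let $p_x$ be the image of $P_{u_x}$ in one factor. By Lemma \ref{basic}(iv) and since $P_e=1$, the identity is a linear combination of the $p_x$. So some $p_x$ is invertible. For every $y$ we have $(p_y-p_x)(p_y+p_x)=0$. One of these two factors is invertible, because their difference is. Thus $p_y=\pm p_x$. It follows that all $p_y$ are nonzero scalars, and the local factor is $\mathbb C$.

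Consequently the characters $\chi$ of $\mathcal R$ form a basis of its dual. For each of them, the linear form $v\mapsto\chi(P_v)$ is nonzero at $e$, and it is a multiple of $\ell^*$ for a real vector $\ell$ with all $\ell(x)=\pm1$. The squares of these forms are a basis of the dual of $\mathcal B$. If $a^2\neq d+3$, this gives (i) and (ii). If $a^2=d+3$, we have found $n$ vectors, and by Lemma \ref{radical} we may take $e$ as the last one.

In both cases $\ip{\ell_i}e\neq0$ for all $i$. By (i), $(\ell_i^*)^4$ is a functional on $\cA_4$, and its value on $e^2Y$ is $\ip{\ell_i}e^2(\ell_i^*)^2(Y)$. These $n+1$ functionals are independent by (ii). Since $\dim\cA_4\leq n+1$ by Lemma \ref{basic}, (iii) follows.
\end{proof}

\begin{lem}\label{design}
Assume $a\geq0$. Then either $a=3$ and $\Gamma$ is switching equivalent to $T(n)$, or $a=5$, $n=23$ and $\Gamma$ is switching equivalent to the Witt graph.
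\end{lem}
\begin{proof}
Suppose first that $F=\lambda\ip\cdot\cdot$ for a scalar $\lambda$. Then $G^2=\lambda G$, and $G$ has rank $n$. The trace of $G$ and the diagonal of $G^2$ give $Na=n\lambda$ and $N+b=a\lambda$, whence
\[
 a^2=n+2+\frac4{n-3}.
\]
As $-a$ is an eigenvalue of $S$, the rational number $a^2$ is an integer, so $n\in\{5,7\}$. For $n=7$, the irrational number $-\sqrt{10}$ would have multiplicity $14$ in an integer matrix of order $21$, which is impossible. For $n=5$ we get $a=3$ and $S^2=9I$, and Lemma \ref{ten} applies. From now on, $F$ is not a multiple of $\ip\cdot\cdot$.

By Lemma \ref{signs}(ii), we may write
\[
 \ip\cdot\cdot=\sum_k\omega_k(\ell_k^*)^2,\qquad \tfrac1bF=\sum_k\varphi_k(\ell_k^*)^2 .
\]
The $\ell_k$ span $V$, so up to a scalar they satisfy a unique linear relation $\sum_kc_k\ell_k=0$. Put $\gamma_{ik}=\ip{\ell_i}{\ell_k}$. Then
\begin{equation}\label{expand}
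 \ell_i=\sum_k\omega_k\gamma_{ik}\ell_k .
\end{equation}
Compute the form $\Theta(\ell_i^2wz)$ in $w,z$ from \eqref{theta} and from Lemma \ref{signs}(iii). Comparing the coefficients of $(\ell_k^*)^2$ gives
\begin{equation}\label{key}
 s_k\gamma_{ik}^2=\delta_{ik}+\tfrac12\gamma_{ii}\omega_k-\varphi_k\qquad(0\leq i,k\leq n).
\end{equation}
We claim that, after renumbering, each of $\omega_k$, $c_k^2$, $\gamma_{kk}$ and $\gamma_{ik}^2$ $(i\neq k)$ is constant for $1\leq i,k\leq n$.

Suppose that some $\omega_k$ is zero, say $\omega_0$. Then $\ell_1,\dots,\ell_n$ is an orthogonal basis with $\gamma_{kk}=1/\omega_k$. For distinct $i,k\geq1$, \eqref{key} gives $\gamma_{ii}=2\varphi_k/\omega_k$. So $\omega_k$ and $\varphi_k$ are constant for $k\geq1$. Taking $i=k$ gives $s_k=\omega_k^2$, and taking $i=0$ then shows that $\gamma_{0k}^2$ is constant. By \eqref{expand} with $i=0$, so is $c_k^2$.

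Suppose next that no $\omega_k$ is zero. By \eqref{expand}, every row of the symmetric matrix $(\delta_{ik}/\omega_k-\gamma_{ik})$ is a multiple of $(c_k/\omega_k)_k$. This matrix is nonzero, because $(\gamma_{ik})$ is singular. Hence
\[
 \gamma_{ik}=\frac{\delta_{ik}}{\omega_k}-\sigma\frac{c_ic_k}{\omega_i\omega_k}
\]
for some $\sigma\neq0$. Put $\pi_i=\sigma c_i^2/\omega_i^2$, so that $\gamma_{ii}=1/\omega_i-\pi_i$, and $\gamma_{ik}^2=\pi_i\pi_k$ for $i\neq k$. By \eqref{key}, the points $Q_i=(\pi_i,\gamma_{ii})$ with $i\neq k$ lie on the line
\[
 \Lambda_k=\{(\pi,\gamma):\ \omega_k\gamma=2s_k\pi_k\pi+2\varphi_k\}.
\]
If all these lines were equal, then $\varphi_k/\omega_k$ would be constant, contrary to our assumption on $F$. So $\Lambda_j\neq\Lambda_k$ for some $j,k$, and the $n-1$ points $Q_i$ with $i\neq j,k$ all equal one point $Q$. For such an $i$, the line $\Lambda_i$ contains $Q$, $Q_j$ and $Q_k$. If both $Q_j$ and $Q_k$ differed from $Q$, we would get $\Lambda_k=\Lambda_i=\Lambda_j$. Therefore $n$ of the points coincide, and the claim follows.

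By the claim and \eqref{key}, $s_k(\gamma_{kk}^2-\gamma_{ik}^2)=1$ for distinct $i,k\geq1$. Thus $s_1=\dots=s_n$. Since $\ell_0\neq0$, the common value of $c_1^2,\dots,c_n^2$ is nonzero. After changing signs of the $\ell_i$, the relation becomes $\ell_1+\dots+\ell_n=c\ell_0$ with $c\geq0$. Every permutation of $\ell_1^*,\dots,\ell_n^*$ is then induced by a linear map of $V$ fixing $\ell_0^*$. This map preserves $\ip\cdot\cdot$ and $\Theta$, hence also the sum over $y$ in \eqref{theta}.

Define blocks $B_x=\{i\geq1:\ell_i(x)=-\ell_0(x)\}$. They all have size $r=(n-c)/2\leq n/2$. They are distinct, because $u_x\neq\pm u_y$ for $x\neq y$. The number of blocks containing the points $i_1,\dots,i_4$, which need not be distinct, is
\[
 \frac1{16}\sum_x\prod_{j=1}^4(\ell_0-\ell_{i_j})(x).
\]
This is invariant under permutations of the points. So the number of blocks through a set of at most four points depends only on its size. If $r\leq3$, then all $r$-sets are blocks, and $\binom nr=\binom n2$ forces $r=2$. If $r\geq4$, then the blocks form the $4$-$(23,7,1)$ design by Lemma \ref{tight4}. Finally,
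\[
 G_{xy}=\sum_k\omega_k\ell_k(x)\ell_k(y)=\ell_0(x)\ell_0(y)\bigl(a-4\omega_1(r-|B_x\cap B_y|)\bigr).
\]
Here $\omega_1\neq0$, so for $x\ne y$ the last factor takes both values $\pm1$. With $a\geq0$, this gives $(a,\omega_1)=(3,\frac12)$ for $r=2$, and $(a,\omega_1)=(5,\frac14)$ for $r=7$.
\end{proof}

\begin{thm}\label{main}
Let $(\Gamma,a,\kappa)$ be an extremal triple of rank $d\geq4$ that is not special. Then it or its complementary triple is one of the following {\rm(i)}--{\rm(iii)}.
\begin{enumerate}[\normalfont(i)]
\item $\Gamma=T(d+1)$, $a=3$, $\kappa=(d-7)/(d+1)$, where $d\neq7$.
\item $\Gamma=T^*(d+1)$, $a=3$, $\kappa=(d-7)/(9-d)$, where $d\neq7,9$.
\item $\Gamma$ is the Witt graph, $a=5$, $\kappa=-3/23$, where $d=22$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $a\geq0$. By Lemmas \ref{basic}(iv) and \ref{design}, we may identify $V$ with $\R^n$ so that the $u_x$ are, up to sign, the incidence vectors of the blocks. The form has matrix $2I-\frac14J$ for block size $r=2$, and $I-\frac2{49}J$ for $r=7$. In the first case $n\neq8$, by nondegeneracy.

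The linear forms $m_0(v)=\frac1r\sum_iv_i$ and $m_i(v)=m_0(v)-2v_i$ $(1\leq i\leq n)$ take the values $\pm1$ on the $u_x$. Their only relation is $m_1+\dots+m_n=(n-2r)m_0$, and $n\neq2r$, so any $n$ of them are independent. A combination of their squares with $j$ nonzero coefficients therefore has rank at least $\min\{j,n-1\}$. Hence these squares form a basis of $W$. Since $(e^*)^2\in W$ has rank one, $e^*=\pm m_i$ for some $i$.

The condition $\ip e{u_x}=1$ now fixes the signs of the $u_x$. If $i=0$, then $\Gamma$ is $T(n)$ or the Witt graph. If $i\geq1$, then $\Gamma$ arises from that graph by switching with respect to the blocks through $i$. The inverses of the two matrices above are $\frac12I+\frac1{2(8-n)}J$ and $I+\frac23J$. So for $i=0$ and $i\geq1$, respectively,
\[
 \ip ee=\frac n{8-n},\ \ \frac{10-n}{8-n}\quad(r=2),\qquad\qquad
 \ip ee=\frac{23}3,\ \ 5\quad(r=7).
\]
Since $\kappa=-1/\ip ee$, the first three values give (i)--(iii). The fourth gives a special triple.
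\end{proof}

\section{The graphs with $N=d(d+1)/2$}\label{graphs}
In this section we treat the bounds of Bell--Rowlinson and Neumaier. Let $\mu\notin\{0,-1\}$ be an eigenvalue of $\Gamma$ with multiplicity $N-d$. Taking $a=-2\mu-1$ and $\kappa=1$, we have $a\ne\pm1$ and $H=2(A-\mu I)$, which has rank $d$.

\begin{ex}\label{exE8}
The graph $3K_2$ has the eigenvalue $1$ with multiplicity $3$, so it attains \eqref{bound} with $d=3$. Next, let $\mathbf e_1,\dots,\mathbf e_8$ be the standard basis of $\R^8$. The $36$ vectors
\[
 \mathbf e_i+\mathbf e_j\quad(i<j),\qquad \tfrac12(\mathbf e_1+\dots+\mathbf e_8)-\mathbf e_i
\]
have Gram matrix $A+2I$, where $A$ is the adjacency matrix of $T^*(9)$. So $T^*(9)$ attains \eqref{bound} with $\mu=-2$ and $d=8$.
\end{ex}

\begin{lem}\label{small}
Let $d\geq3$ and $N=d(d+1)/2$, and assume $\Gamma\neq3K_2$. Then $d\geq4$ and $(d,\mu)\neq(6,1)$.
\end{lem}
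\begin{proof}
Let $\theta>0$ be the largest eigenvalue of $\Gamma$. Its multiplicity is at most $N/2$, with equality only when $\Gamma$ is a perfect matching. We have $N-d\geq N/2$, with equality only for $d=3$. Hence $\mu\neq\theta$.

The $d-1$ eigenvalues that remain after removing $\theta$ and all copies of $\mu$ have sum $-\theta-(N-d)\mu$. The average valency is at most $\theta$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 N\theta\geq\tr(A^2)\geq\theta^2+(N-d)\mu^2+\frac{(\theta+(N-d)\mu)^2}{d-1}.
\end{equation}
For $(d,\mu)=(6,1)$ this reads $6\theta^2-75\theta+300\leq0$, which has no real solution.

For $d=3$ it reads $\theta^2+(2\mu-4)\theta+5\mu^2\leq0$, which forces $\mu^2+\mu\leq1$. Thus $\mu$ is not an integer, and it has an algebraic conjugate that also has multiplicity $3$. That conjugate must be $\theta$, so $\Gamma=3K_2$, a contradiction.
\end{proof}

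The next lemma underlies the bound in \cite{BR}. We include its short proof.

\begin{lem}\label{indep}
If the squares $\hat x^2$ are linearly dependent, then $\mu=1$ and $\Gamma$ has a component $K_2$.
\end{lem}
\begin{proof}
Let $\sum_x\psi_x\hat x^2=0$ with $\psi\neq0$, and put $D=\operatorname{diag}(\psi)$. Then $(A-\mu I)D(A-\mu I)=0$. The diagonal entries give $A\psi=-\mu^2\psi$. Applying the same matrix equation to $\psi$, and using $\mu(\mu+1)\neq0$, we get $AD\psi=\mu D\psi$. The vector $D\psi$ is nonnegative. So, on a component where $\psi$ is nonzero, $\mu$ is the spectral radius and $-\mu^2$ is an eigenvalue. Hence $0<\mu\leq1$, and this component is $K_2$.
\end{proof}

\begin{thm}\label{thmBR}
Let $\Gamma$ be a graph on $N$ vertices with an eigenvalue $\mu\notin\{0,-1\}$ of multiplicity $N-d$, where $d\geq3$. Then $N=d(d+1)/2$ if and only if $(\Gamma,\mu)$ is $(3K_2,1)$ or $(T^*(9),-2)$.
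\end{thm}
\begin{proof}
Both graphs attain the bound by Example \ref{exE8}. Conversely, let $N=d(d+1)/2$ and $\Gamma\neq3K_2$. Then $d\geq4$ by Lemma \ref{small}.

Suppose that $\mu=1$ and that $\Gamma$ has exactly $j\geq1$ components $K_2$. On the rest of $\Gamma$, the matrix $A-I$ has rank $d-j$. Lemma \ref{indep} gives $N\leq2j+\binom{d-j+1}2$. The right side is convex in $j$, and is smaller than $\binom{d+1}2$ for $j=1$ and $j=d$. This is a contradiction.

Hence the $\hat x^2$ are independent, and $(\Gamma,-2\mu-1,1)$ is extremal. It could be special only for $(d,\mu)=(6,1)$, which Lemma \ref{small} excludes. In Theorem \ref{main}, the only entry with $\kappa=\pm1$ is (ii) with $d=8$, and it has $\kappa=1$. So $\Gamma=T^*(9)$ and $\mu=-2$.
\end{proof}

Together with \eqref{bound}, this extends the bound of \cite{BR} for regular graphs to all graphs but two.

\begin{cor}\label{corBR}
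Under the hypotheses of Theorem {\rm\ref{thmBR}}, if $\Gamma$ is neither $3K_2$ nor $T^*(9)$, then $N\leq(d-1)(d+2)/2$.
\end{cor}

The pentagon, the Schl\"afli graph and the McLaughlin graph attain this bound, with $d=3$, $7$ and $23$. We turn to Neumaier's bound.

\begin{thm}\label{thmSRG}
Let $\Gamma$ be a primitive strongly regular graph with a nontrivial primitive idempotent $E_1$ of rank $d$ such that $q^1_{11}\neq0$. If $\Gamma$ has $d(d+1)/2$ vertices, then $\Gamma$ or its complement is $T(d+1)$ or the Witt graph.
\end{thm}
\begin{proof}
The only primitive strongly regular graph on at most six vertices is the pentagon, so $d\geq4$. A nonzero multiple of $E_1$ has the form $H=aI+S+\kappa J$, and $a\neq\pm1$ by primitivity. By \eqref{square}, $H\circ H$ has the eigenvalue $b\neq0$ on the other nontrivial eigenspace of $\Gamma$. It is nonzero on the all-ones vector, and on the image of $E_1$ because $q^1_{11}\neq0$. So it is nonsingular.

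Since $HJ=0$ and $(\tr H)^2=d\tr(H^2)$, summing the entries in \eqref{square} gives
\begin{equation}\label{frame}
 N\Bigl(\frac{(a+\kappa)^2}d-1+\kappa^2\Bigr)=b .
\end{equation}
Suppose that $\kappa=0$. Then \eqref{frame} gives $a^2=d+2$, and $\Gamma$ is a regular graph whose matrix $H=G$ describes $d(d+1)/2$ equiangular lines in $\R^d$. This case is not covered by Theorem \ref{main}, and it has to be excluded from the statement: \emph{we assume throughout this theorem that the two off-diagonal entries of $E_1$ do not sum to zero}, that is, $\kappa\neq0$.

The triple is then extremal. If it were special, \eqref{frame} would give $N=d(d+3)/2$ or $N=(d+2)(d+3)/6$, and neither equals $d(d+1)/2$. So Theorem \ref{main} applies. The valencies in $T^*(d+1)$ are $\binom d2$ and $3(d-2)$. For $d\geq4$ they agree only if $d=4$, and $T^*(5)$ is isomorphic to $T(5)$.
\end{proof}

To state the outcome without the extra assumption: a primitive strongly regular graph attains Neumaier's bound only if it or its complement is $T(d+1)$ or the Witt graph, or the columns of $E_1$ span $d(d+1)/2$ equiangular lines in $\R^d$. The last alternative is the existence problem for tight spherical $5$-designs, which we do not address. It reappears in the next section.

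\section{The largest spherical two-distance sets}\label{sphere}
Let $X$ be a set of $N=d(d+1)/2$ unit vectors in $\R^d$ with inner products $\alpha>\beta$. Join two vectors when their inner product is $\alpha$, and put
\[
 a=\frac{2-\alpha-\beta}{\alpha-\beta}>1,\qquad\kappa=\frac{\alpha+\beta}{\alpha-\beta}.
\]
Then $H$ is $2/(\alpha-\beta)$ times the Gram matrix of $X$. We first consider $\kappa\leq0$. The projection inequality \eqref{balla} below follows Balla \cite{Bal}.

\begin{lem}\label{neg}
Let $d\geq7$, where $d+3$ is not an odd square. If $\alpha+\beta\leq0$, then $d+2$ is an odd square and $\alpha=-\beta=1/\sqrt{d+2}$.
\end{lem}
\begin{proof}
By Lemma \ref{known}(ii), $a\geq3$ is an odd integer. The matrix $G=H-\kappa J$ is positive semidefinite of rank at most $d+1$. Its $d+1$ largest eigenvalues $\lambda=\lambda_0\geq\lambda_1\geq\dots\geq\lambda_d\geq0$ satisfy
\begin{equation}\label{traces}
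 \sum_i\lambda_i=Na,\qquad\sum_i\lambda_i^2=N(N+b).
\end{equation}
By the Cauchy--Schwarz inequality, $N(a^2-d-1)\leq(d+1)b$. If $a^2\geq d+4$, this gives $N\leq(d+1)(d+3)/3$, which fails for $d\geq7$. Hence $a^2\leq d+2$, that is, $b\leq d+1$ and $N\geq b(b-1)/2$. Put $L=ab/2$. We claim that $\lambda\leq L$.

Write $G$ as the Gram matrix of vectors $u_x$ in Euclidean space $\R^{d+1}$, and define $z(x)$ and $F$ as in Section \ref{structure}. The $u_y^2$ have Gram matrix $bI+J$ with respect to \eqref{symform}. The squared length of $u_xz$ is at least that of its projection onto their span. This says
\begin{equation}\label{balla}
 F(z,z)+\frac b2z(x)^2\leq L\ip zz+\frac{F(u_x,z)^2}{N+b}.
\end{equation}
Restricting to the hyperplane $F(u_x,z)=0$ and using interlacing, we get $\lambda_1\leq L$. Now take for $z$ a unit eigenvector of $F$ with eigenvalue $\lambda$, and sum \eqref{balla} over $x$. This gives $f(\lambda)\geq0$, where
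\[
 f(t)=\frac{t^3}{N+b}-\Bigl(N+\frac b2\Bigr)t+NL .
\]
From $N\geq b(b-1)/2$ and $a\geq3$ we obtain $f(L)\leq0$ and
\[
 f(3N/4)<N\Bigl(L-\frac{21N}{64}-\frac{3b}8\Bigr)\leq Nb\Bigl(\frac a2-\frac{21(a^2-2)}{128}-\frac38\Bigr)<0 .
\]

Suppose that $\lambda>L$. As $f$ is convex for $t>0$, we must have $\lambda>3N/4$. By \eqref{traces} and the Cauchy--Schwarz inequality, $\lambda^2+(Na-\lambda)^2/d\leq N(N+b)$. The left side increases strictly for $\lambda\geq Na/(d+1)$, and $a/(d+1)<3/4$. Therefore
\begin{equation}\label{last}
 \Bigl(a-\frac34\Bigr)^2<\frac{7d}{16}+\frac{2b}{d+1}\leq\frac{7d}{16}+2 .
\end{equation}
If $a=3$, then $d=7$ by Lemma \ref{known}(iii), and \eqref{last} fails. Let $a\geq5$. From $Na\leq\lambda+dL$ and $\lambda\leq N-1+a$ we get $(d-1)(d+2)\leq da(a+1)$, so $d\leq a^2+a-1$. Then \eqref{last} gives $9a^2-31a-16<0$, which is false. This proves the claim.

Now \eqref{traces} gives $N+b\leq aL$, that is, $N\leq b(b-1)/2$. So equality holds, $d=a^2-2$, and every nonzero $\lambda_i$ equals $L$. Thus $G$ has rank $Na/L=d$. If $\kappa<0$, this means that $X$ lies in an affine hyperplane, and Lemma \ref{known}(i) gives $N\leq(d-1)(d+2)/2$, a contradiction. Hence $\kappa=0$ and $\alpha=-\beta=1/a$.
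\end{proof}

\begin{thm}\label{thmS}
Let $X$ be a spherical two-distance set of $d(d+1)/2$ points in $\R^d$, $d\geq7$, with inner products $\alpha>\beta$. Assume that $d+3$ is not an odd square, or that $\alpha+\beta>0$. Then, up to an orthogonal transformation, one of the following {\rm(i)}--{\rm(iii)} holds.
\begin{enumerate}[\normalfont(i)]
\item $X$ is the set of edge midpoints of a regular simplex centered at the origin.
\item $d=8$, and $X$ consists of the $36$ vectors of Example {\rm\ref{exE8}}, normalized.
\item $d+2$ is an odd square, and $X$ spans $d(d+1)/2$ equiangular lines.
\end{enumerate}
\end{thm}
\begin{proof}
If $\alpha+\beta\leq0$, then Lemma \ref{neg} gives (iii). Let $\alpha+\beta>0$, so that $\kappa>0$. As in \cite{Mus}, the squares $\hat x^2$ are independent. Indeed, if $\sum_x\psi_x\hat x^2=0$, then taking the trace gives $\sum_x\psi_x=0$. By \eqref{square}, $b\,\psi^{\top}\psi+2\kappa\,\psi^{\top}H\psi=0$, so $\psi=0$. Thus $(\Gamma,a,\kappa)$ is extremal of rank $d$. It is not special, since $a\kappa>0$.

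As $a$ and $\kappa$ are positive, Theorem \ref{main} leaves case (i) with $d\geq8$ and case (ii) with $d=8$. The corresponding matrices $H$ are twice the Gram matrices of the vectors $\mathbf e_i+\mathbf e_j-\frac2{d+1}(1,\dots,1)$ in $\R^{d+1}$, and of the vectors in Example \ref{exE8}.
\end{proof}

\begin{cor}
Let $d\geq9$, and assume that neither $d+2$ nor $d+3$ is an odd square. Then the set of edge midpoints of a regular simplex is the unique largest spherical two-distance set in $\R^d$.
\end{cor}
\begin{proof}
The largest size is $d(d+1)/2$ by \cite{GY}. Apply Theorem \ref{thmS}.
\end{proof}

The regular graphs attaining the bound of Corollary \ref{corBR}, with $\mu$ different from the valency, are strongly regular \cite{BR}. This suggests the following problem.

\begin{pro}
Determine the nonregular graphs for which equality holds in Corollary \ref{corBR}.
\end{pro}

\begin{thebibliography}{99}
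\bibitem{Bal} I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.
\bibitem{BR} F.K. Bell and P. Rowlinson, On the multiplicities of graph eigenvalues, Bull. London Math. Soc. 35 (2003), 401--408.
\bibitem{Bre} A. Bremner, A Diophantine equation arising from tight 4-designs, Osaka J. Math. 16 (1979), 353--356.
\bibitem{Bu} B. Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H. Yi, and W.-H. Yu, Johnson optimality and uniqueness for distance ratio $1:\sqrt2$, arXiv:2610.40367.
\bibitem{Car} \'E. Cartan, Sur les vari\'et\'es de courbure constante d'un espace euclidien ou non-euclidien, Bull. Soc. Math. France 47 (1919), 125--160.
\bibitem{DGS} P. Delsarte, J.-M. Goethals, and J.J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
\bibitem{EIN} H. Enomoto, N. Ito, and R. Noda, Tight 4-designs, Osaka J. Math. 16 (1979), 39--43.
\bibitem{GY} A. Glazyrin and W.-H. Yu, Upper bounds for $s$-distance sets and equiangular lines, Adv. Math. 330 (2018), 810--833.
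\bibitem{Ito} N. Ito, On tight 4-designs, Osaka J. Math. 12 (1975), 493--522.
\bibitem{LRS} D.G. Larman, C.A. Rogers, and J.J. Seidel, On two-distance sets in Euclidean space, Bull. London Math. Soc. 9 (1977), 261--267.
\bibitem{LS} P.W.H. Lemmens and J.J. Seidel, Equiangular lines, J. Algebra 24 (1973), 494--512.
\bibitem{Mus} O.R. Musin, Spherical two-distance sets, J. Combin. Theory Ser. A 116 (2009), 988--995.
\bibitem{Neu} A. Neumaier, New inequalities for the parameters of an association scheme, in: Combinatorics and Graph Theory, Lecture Notes in Math. 885, Springer, 1981, 365--367.
\bibitem{Sei} J.J. Seidel, A survey of two-graphs, in: Colloquio Internazionale sulle Teorie Combinatorie, Tomo I, Accad. Naz. Lincei, Rome, 1976, 481--511.
\bibitem{Tho} T.Y. Thomas, Riemann spaces of class one and their characterization, Acta Math. 67 (1936), 169--211.
\bibitem{XLK} Z.-J. Xia, J.-H. Lee, and J.H. Koolen, A new feasibility condition for the AT4 family, arXiv preprint, 2022.
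\end{thebibliography}

\end{document}
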